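\documentclass[10pt,aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\GB}{\mathcal{G}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title{Existence, Properties and Shadows of Spin-Induced Scalarized Black Holes:\\ Scaling Laws in the Ricci Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical work indicates that a Ricci coupling $\beta$ brings spin-induced scalarized black holes closer to Kerr. We prove that these black holes exist and determine how fast they approach Kerr. For every subextremal spin $j>1/2$ and every negative Gauss-Bonnet coupling beyond the scalarization threshold, the full field equations have a scalarized solution once $\beta$ is large enough. It is given by a convergent series in $1/\beta$ and is conformal to Kerr through first order. The scalar charge and the shifts of the horizon area, light-ring radius and innermost stable circular orbit scale as $1/\beta$. The shadow, light-ring frequency and temperature deviate only at $\OO(1/\beta^2)$, and the entropy exceeds its Kerr value at exactly that order. Near the threshold we construct solutions for all $\beta\geq0$ and obtain their leading dependence on $\beta$ in closed form. The results also hold for curvature-induced scalarization at every subextremal spin.
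\end{abstract}

\maketitle

\section{Introduction}

A scalar field coupled quadratically to the Gauss-Bonnet invariant $\GB$ can destabilize the black holes of General Relativity and endow them with hair \cite{DY,Silva,ABK} (see Ref.~\cite{review} for a review). For a positive coupling constant $\alpha$ this happens already without rotation. For negative $\alpha$ it requires a spin $j=J/M^2$ above $1/2$ \cite{Dima,Hod}. The resulting spin-induced scalarized black holes were constructed numerically in Refs.~\cite{Herdeiro,Berti}.

A second coupling, $\beta$, to the Ricci scalar leaves the threshold unchanged but modifies the scalarized state \cite{Antoniou}. It helps to reconcile these models with cosmology \cite{cosmo} and with neutron-star observations \cite{Ventagli}. Fernandes, Burrage, Eichhorn and Sotiriou \cite{FBES} studied it in the spin-induced case, presenting numerical sequences with $j=0.97$ and $\beta=0,2,25,50$. They found that increasing $\beta$ reduces the scalar charge and the deviations from Kerr of the innermost stable circular orbit (ISCO), the light ring and the shadow. The horizon area was an exception at moderate $\beta$, and they conjectured that it grows to compensate the Ricci term in the entropy. Their explanation of the suppression was heuristic and gave no rate.

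Later studies of the Ricci coupling include nonlinear evolutions \cite{DAY} and bounds from hyperbolicity \cite{Rossi}. The closest analytical work is that of Parida \cite{Parida}. For static, spherical black holes near the threshold, a weakly nonlinear expansion there shows that the direction of the bifurcation is set by a quadratic polynomial in $\beta$. A Landau description without the Ricci coupling is given in Ref.~\cite{phase}. Rotating hairy black holes have been constructed rigorously for a minimally coupled massive complex field \cite{CSR}, but we know of no existence proof for rotating scalarized black holes, with or without a Ricci coupling.

Here we give such a proof, including the full backreaction, and use it to turn the trend of Ref.~\cite{FBES} into scaling laws. The key observation is that at large $\beta$ the field $\beta\phi$ obeys a closed nonlinear equation on the Kerr background. This equation has exactly one positive solution anywhere beyond the threshold, and that solution can be continued to finite $\beta$. The leading change of the metric is a conformal factor, so the bound on shadow deviations is a full power of $\beta$ stronger than the suppression of the ISCO shift. Theorem~\ref{thm:large} treats large $\beta$, Theorem~\ref{thm:near} treats all $\beta\ge0$ near the threshold, and Theorem~\ref{thm:shadow} treats shadows. No numerical input is used.

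\section{Theoretical Setup}

We use the action and units ($G=c=1$) of Ref.~\cite{FBES},
\begin{equation}
I=\frac{1}{16\pi}\int d^4x\sqrt{-g}\left[R-(\partial\phi)^2+\phi^2\left(\frac{\alpha}{8}\GB-\frac{\beta}{2}R\right)\right].
\label{eq:action}
\end{equation}
Write $\phi=s\chi$ with $s>0$ constant, and define
\begin{equation}
(u,v,w)=s^2(1,\beta,\beta^2),\qquad F=1-\frac{v}{2}\chi^2,\qquad \KK=\frac1F+\frac{3w\chi^2}{2F^2}.
\label{eq:uvw}
\end{equation}
In terms of the Einstein-frame metric $\tilde g=Fg$, and up to a boundary term,
\begin{equation}
I=\frac{1}{16\pi}\int d^4x\left\{\sqrt{-\tilde g}\left[\tilde R-u\KK(\tilde\partial\chi)^2\right]+\frac{u\alpha}{8}\sqrt{-g}\,\chi^2\GB\right\}.
\label{eq:action2}
\end{equation}
This is a covariant action for any $(u,v,w)$, and we treat these three parameters as independent until the end. Its field equations are of second order:
\begin{gather}
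\tilde G_{\mu\nu}=uT_{\mu\nu},\qquad
T_{\mu\nu}=\KK\left[\partial_\mu\chi\partial_\nu\chi-\tfrac12\tilde g_{\mu\nu}(\tilde\partial\chi)^2\right]+\frac{\alpha}{2F}\,{}^*\!R^*_{\mu\rho\nu\sigma}\nabla^\rho\nabla^\sigma\chi^2,
\label{eq:metric}\\
\KK\tilde\Box\chi+\frac12\frac{d\KK}{d\chi}(\tilde\partial\chi)^2+\frac{\alpha\chi}{8F^2}\left[\GB+\frac{2v}{F}G^{\mu\nu}\nabla_\mu\nabla_\nu\chi^2\right]=0.
\label{eq:scalar}
\end{gather}
Here quantities without a tilde belong to $g=\tilde g/F$, and the double dual obeys $g^{\mu\nu}\,{}^*\!R^*_{\mu\rho\nu\sigma}=G_{\rho\sigma}$. The last term of Eq.~\eqref{eq:scalar} comes from the identity
\begin{equation}
\delta(\sqrt{-g}\,\GB)=8\sqrt{-g}\,G^{\mu\nu}\nabla_\mu\nabla_\nu\lambda\qquad\text{for}\quad\delta g=2\lambda g.
\label{eq:conformal}
\end{equation}
By covariance, Eq.~\eqref{eq:scalar} implies $\tilde\nabla^\mu T_{\mu\nu}=0$.

At $u=0$, Eq.~\eqref{eq:metric} is solved by the Kerr metric,
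\begin{equation}
g_K=-N^2dt^2+X(d\varphi-\varpi\,dt)^2+\Sigma\,(dy^2+d\theta^2).
\end{equation}
We take $0\le j<1$ and set $a=jM$ and $\mu=\sqrt{M^2-a^2}$. The Boyer-Lindquist radius is $r=M+\mu\cosh y$, the horizon is at $r_+=M+\mu$, and $\Sigma=r^2+a^2\cos^2\theta$, $\Delta_r=\mu^2\sinh^2y$. The surface gravity and horizon angular velocity are $\kappa=2\pi T_H=\mu/(2Mr_+)$ and $\Omega_H=a/(2Mr_+)$. Both $(\mu,J)$ and $(\kappa,\Omega_H)$ are coordinates on the Kerr family. For the latter pair, $\Omega_H/\kappa=j/\sqrt{1-j^2}$ fixes $j$, and $\kappa$ then fixes $M$.

From now on $\nabla$ and $\Box$ refer to $g_K$, and $\int$ is the integral over the exterior with measure $\Sigma\sin\theta\,dr\,d\theta\,d\varphi$. On functions of $(r,\theta)$,
\begin{equation}
\Sigma\,\Box f=\partial_r(\Delta_r\partial_rf)+\frac{1}{\sin\theta}\partial_\theta(\sin\theta\,\partial_\theta f),
\label{eq:box}
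\end{equation}
which is elliptic even in the ergoregion.

The choice $s=1/\beta$ gives $(u,v,w)=(\beta^{-2},\beta^{-1},1)$. As $\beta\to\infty$, Eq.~\eqref{eq:scalar} becomes
\begin{equation}
\Box\chi+\frac34\chi\,\Box\chi^2+V\chi=0,\qquad V=\frac{\alpha}{8}\GB_K=6\alpha M^2\,\mathrm{Re}\,(r-ia\cos\theta)^{-6}.
\label{eq:limit}
\end{equation}
For a given sign of $\alpha$, the scalarization threshold $\alpha_c$ is defined by
\begin{equation}
\frac{\alpha}{\alpha_c}=\sup_f\frac{\int Vf^2}{\int|\nabla f|^2},
\label{eq:threshold}
\end{equation}
where $f(r,\theta)$ vanishes at large $r$. It is finite exactly when $V>0$ somewhere. For $\alpha>0$ this holds at all spins. For $\alpha<0$ it holds when $a/r_+>\tan(\pi/12)$, which is the known condition $j>1/2$ \cite{Dima,Hod}. We assume one of these two cases throughout.

\section{Analytical Procedure}

We solve Eqs.~\eqref{eq:metric} and \eqref{eq:scalar} with the implicit function theorem in harmonic gauge, a formulation developed for numerical work on stationary black holes in Ref.~\cite{AKW}. The task is to show that the linearized metric and scalar operators are invertible.

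\subsection{Boundary conditions}

We call a real tensor field \emph{admissible} if it is invariant under $\partial_t$, $\partial_\varphi$, $(t,\varphi)\to(-t,-\varphi)$ and $\theta\to\pi-\theta$. The field equations preserve this class. To impose regularity, substitute $t=-i\tau/\kappa$ and $\varphi=\hat\varphi+\Omega_Ht$ \cite{BMY}. Components depend only on $(y,\theta)$, so this constant linear substitution preserves all covariant equations. Regard $(y,\tau)$ as polar coordinates on $\mathbb R^2$ and $(\theta,\hat\varphi)$ as coordinates on $S^2$. Regularity on $\mathcal M=\mathbb R^2\times S^2$ is then equivalent to regularity on the axis and on a bifurcate Killing horizon with the given $\kappa$ and $\Omega_H$ \cite{AKW,FW}. We call the two points $y=0$, $\theta\in\{0,\pi\}$ the poles.

The Riemannian metric
\begin{equation}
\hat g=\kappa^{-2}N^2d\tau^2+X\,d\hat\varphi^2+\Sigma\,(dy^2+d\theta^2)
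\end{equation}
is smooth on $\mathcal M$, and its Laplacian $\hat\nabla^2$ equals $\Box$ on admissible functions. We identify tensors through their components in the orthonormal coframes
\[
\big(iN\,dt,\sqrt\Sigma\,dy,\sqrt\Sigma\,d\theta,\sqrt X(d\varphi-\varpi dt)\big),\qquad
\big(\kappa^{-1}N\,d\tau,\sqrt\Sigma\,dy,\sqrt\Sigma\,d\theta,\sqrt X\,d\hat\varphi\big)
\]
of $g_K$ and $\hat g$. This identification is smooth, because $\varpi-\Omega_H$ is $y^2$ times a smooth function and $y^2d\tau$ is a smooth one-form.

Fix $\nu=3/4$ and a large integer $k$. Let $\XX$ be the weighted H\"older space $C^{k,1/2}_{-\nu}$ of admissible fields on $(\mathcal M,\hat g)$, whose $n$th derivatives are $\OO(r^{-\nu-n})$. Let $\YY=C^{k-2,1/2}_{-\nu-2}$. We will use the barrier functions
\begin{equation}
B_p(r)=\int_r^\infty\frac{dx}{\Delta_r(x)}\int_{r_+}^x\frac{dx'}{x'^{\,p}},\qquad \Sigma\,\Box B_p=-r^{-p}.
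\end{equation}
We also use a standard asymptotic result: if $f\in\XX$ and $\Box f=\OO(r^{-7/2})$, then $f=Q/r+o(1/r)$ and $\nabla f=\OO(r^{-2})$, with $4\pi Q=-\int\Box f$.

\begin{lemma}\label{lem:fredholm}
Let $U$ be a smooth zeroth-order operator that preserves admissibility and is $\OO(r^{-3})$, with corresponding decay of its derivatives. On tensors of any fixed type, $\Box+U:\XX\to\YY$ is Fredholm of index zero.
\end{lemma}

\begin{proof}
Given $Z\in\YY$, solve $\hat\nabla^2T=Z$ on $r\le r_0$ with zero Dirichlet data. The solution is unique and therefore admissible. Kato's inequality $\hat\nabla^2|T|\ge-|Z|$ and the maximum principle give $|T|\le C\|Z\|B_\nu$, where $B_\nu$ is comparable to $r^{-\nu}$. Schauder estimates let us take $r_0\to\infty$. The maximum principle also gives injectivity, so $\hat\nabla^2:\XX\to\YY$ is an isomorphism.

The structure equations of the two coframes differ only by a term proportional to $\sqrt X\,d\varpi\wedge d\tau$. Frame components of admissible fields are constant along the Killing directions. Hence $\nabla=\hat\nabla+A$ on such fields, where the tensor $A$ is built from $\partial_{\hat\varphi}\otimes d[(\varpi-\Omega_H)d\tau]$ and is smooth and $\OO(r^{-3})$. Thus $\Box+U-\hat\nabla^2$ is of first order and gains one power of decay relative to $\YY$. It is compact by the Arzel\`a-Ascoli theorem.
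\end{proof}

\subsection{The metric sector}

We first control the gauge. The use of the divergence and curl of the gauge vector follows Ref.~\cite{FW}.

\begin{lemma}\label{lem:gauge}
Let $W$ be an admissible vector field with $\Box W=0$, $W=\OO(r^{1-\nu})$ and $\nabla\cdot W\to0$ at infinity. Suppose it is regular except possibly at the poles, where $W$ and $\nabla\cdot W$ are bounded. Then $W=0$.
\end{lemma}

\begin{proof}
Since $g_K$ is Ricci flat, $\nabla\cdot W$ is harmonic. Isolated singularities of bounded harmonic functions are removable, so $\nabla\cdot W=0$ by the maximum principle. The two-form $dW$ then solves Maxwell's equations. Admissibility leaves only its $y\theta$ component, and these equations say that $N\sqrt X\,(dW)_{y\theta}/\Sigma$ is constant. The constant vanishes on the axis, so $dW=0$.

Thus $W=\nabla f$, where $f$ is harmonic, even about the equator and $\OO(r^{2-\nu})$. By Eq.~\eqref{eq:box}, the regular harmonic modes are $P_l(\cosh y)P_l(\cos\theta)$. The growth bound excludes $l\ge2$ and parity excludes $l=1$, so $f$ is constant.
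\end{proof}

The gauge-fixed linearized Ricci operator is
\begin{equation}
(Lh)_{\mu\nu}=\delta R_{\mu\nu}[h]-\nabla_{(\mu}\zeta_{\nu)}=-\tfrac12\Box h_{\mu\nu}-R_{\mu\rho\nu\sigma}h^{\rho\sigma},\qquad
\zeta_\nu=\nabla^\mu h_{\mu\nu}-\tfrac12\nabla_\nu h^\mu{}_\mu .
\end{equation}

\begin{lemma}\label{lem:L}
For every subextremal Kerr metric, $L:\XX\to\YY$ is an isomorphism.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:fredholm} it suffices to show that $Lh=0$ implies $h=0$. Such an $h$ is smooth. The Bianchi identity gives $\Box\zeta=0$, so $\zeta=0$ by Lemma~\ref{lem:gauge}, and $h$ is a vacuum perturbation. We now adapt Carter's uniqueness argument \cite{Carter} to our boundary conditions.

Recall the reduction of the circular vacuum equations \cite{Carter,Weinstein}. The function $\sigma=N\sqrt X$ is harmonic on the two-dimensional orbit space, with conjugate $z$. There is a twist potential with $dY=(X^2/\sigma)*d\varpi$. The pair $(X,Y)$ is a harmonic map from $\mathbb R^3\setminus\{\sigma=0\}$, with cylindrical coordinates $(\sigma,z)$, to the hyperbolic plane $(dX^2+dY^2)/X^2$. The remaining metric functions follow from $(X,Y)$ by quadratures. We take $z$ and $Y$ odd about the equator. For Kerr, $z+i\sigma=\mu\cosh(y+i\theta)$, and $Y=\pm4J$ on the two halves of the axis.

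Linearizing these definitions and using $h\in\XX$ gives three facts:
\begin{itemize}
\item $\delta\sigma/\sigma$ and $\delta X/X$ are smooth and $\OO(r^{-\nu})$.
\item $\delta z$ is smooth, even in $y$ and across the axis, and $\OO(r^{1-\nu})$.
\item $\delta Y$ is constant on each half of the axis, and $\partial_\theta\delta Y=\OO(r^{2-\nu}\sin^3\theta)$.
\end{itemize}
Let $\dot g$ be the variation of the Kerr family, at fixed $(t,y,\theta,\varphi)$, for which $\dot\mu$ matches $\delta z$ at the poles and $\dot J$ matches $\delta Y$ on the axis. Denote variations along $h-\dot g$ by $\delta'$, and set
\begin{equation}
W^y+iW^\theta=\frac{\delta'z+i\,\delta'\sigma}{\mu\sinh(y+i\theta)}.
\end{equation}
This vector field is smooth away from the poles. Near a pole $\delta'z=\OO(y^2+\sin^2\theta)$ and $\delta'\sigma=\OO(y\sin\theta)$, so $W^y=\OO(y)$ and $W^\theta=\OO(\sin\theta)$.

The perturbation $h''=h-\dot g-\mathcal L_Wg_K$ leaves $\sigma$ and $z$ unchanged. Therefore $\mathcal J=(\delta''X,\delta''Y)$ is a Jacobi field along the Kerr harmonic map. The target has negative curvature, so
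\[
|\mathcal J|^2=\left[(\delta''X)^2+(\delta''Y)^2\right]/X^2
\]
is subharmonic on $\mathbb R^3\setminus\{\sigma=0\}$. It is bounded by the estimates above, since $X$ is comparable to $r^2\sin^2\theta$. It tends to zero at infinity, where $h$ contributes $\OO(r^{-\nu})$ to $|\mathcal J|$ and a Kerr variation at fixed $(\sigma,z)$ contributes $\OO(r^{-1})$. A line in $\mathbb R^3$ is removable for bounded subharmonic functions, so $\mathcal J=0$. Decay fixes the constants in the quadratures, and hence $h''=0$.

Now $\dot g=h-\mathcal L_Wg_K$ is regular on $\mathcal M$ at horizon points off the axis. This forces $\dot\kappa=\dot\Omega_H=0$, and so $\dot g=0$. Finally $h=\mathcal L_Wg_K$, with $W=\OO(r^{1-\nu})$, $2\nabla\cdot W=h^\mu{}_\mu$ and $\Box W=\zeta=0$. Lemma~\ref{lem:gauge} gives $W=0$.
\end{proof}

\subsection{The scalar sector}

Let $\mathcal D$ be the completion of the functions in Eq.~\eqref{eq:threshold} in the norm $(\int|\nabla f|^2)^{1/2}$. Since $\Delta_r\ge(r-r_+)^2$, Hardy's inequality gives $\int f^2/r^2\le8\int|\nabla f|^2$. Together with Rellich's theorem and $V=\OO(r^{-6})$, this makes $\int Vf^2$ weakly continuous on $\mathcal D$. The supremum in Eq.~\eqref{eq:threshold} is therefore attained by a ground state $\chi_0>0$, unique up to scale, with $(\Box+V_c)\chi_0=0$ and $V_c=V|_{\alpha=\alpha_c}$.

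Any positive decaying solution of $\Box f=\OO(r^{-6})f$ has $Q>0$. To see this, note that at large $r$ the function $B_\nu$ is a positive supersolution, so the comparison principle holds there. The function $r^{-2}+\int_r^\infty dx/\Delta_r$ is a subsolution, so $f\ge c/r$ with $c>0$. We may thus normalize $\chi_0\sim M/r$.

\begin{lemma}\label{lem:scalar}
For $|\alpha|\le|\alpha_c|$, Eq.~\eqref{eq:limit} has no nonzero solution in $\XX$. For $|\alpha|>|\alpha_c|$ it has exactly one positive solution $\chi_*\in\XX$. This solution satisfies
\begin{equation}
\chi_*\sim Q_*/r\quad\text{with }Q_*>0,\qquad \chi_*^2\le8|\alpha|M^2B_4(r),
\label{eq:bound}
\end{equation}
and the linearization of Eq.~\eqref{eq:limit} about it is an isomorphism $\XX\to\YY$.
\end{lemma}

\begin{proof}
Multiplying Eq.~\eqref{eq:limit} by $\chi$ and integrating gives
\begin{equation}
\int|\nabla\chi|^2+\frac34\int|\nabla\chi^2|^2=\int V\chi^2.
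\label{eq:virial}
\end{equation}
With Eq.~\eqref{eq:threshold}, this proves the first claim.

For existence, let $\Psi=\int_0^\chi(1+3x^2/2)^{1/2}dx$, a change of variable familiar from quasilinear Schr\"odinger equations \cite{CJ}. Equation~\eqref{eq:limit} is the Euler-Lagrange equation of
\begin{equation}
\mathcal E=\int\left[\left(1+\tfrac32\chi^2\right)|\nabla\chi|^2-V\chi^2\right]=\int\left[|\nabla\Psi|^2-V\chi(\Psi)^2\right].
\end{equation}
The function $\chi(\Psi)^2$ is Lipschitz and at most $\sqrt{8/3}\,|\Psi|$. Hence $\mathcal E$ is coercive and weakly lower semicontinuous on $\mathcal D$, and it has a minimizer, which we may replace by its absolute value. For $|\alpha|>|\alpha_c|$, a small multiple of a test function from Eq.~\eqref{eq:threshold} has $\mathcal E<0$, so the minimizer is nonzero. It solves
\[
-\Box\Psi=V\chi\left(1+\tfrac32\chi^2\right)^{-1/2},
\]
whose right-hand side is bounded in magnitude by $\sqrt{2/3}\,|V|$. Elliptic regularity makes $\Psi$ smooth and decaying. The strong maximum principle makes it positive, and then $Q_*>0$ as above. Since $\Sigma|V|\le6|\alpha|M^2/r^4$, comparison with $B_4$ gives the bound in Eq.~\eqref{eq:bound}.

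For uniqueness we use the argument of Brezis and Oswald \cite{BO}. Write the equation as
\begin{equation}
\frac{\Box\chi}{\chi}+\frac34\Box\chi^2+V=0.
\label{eq:divided}
\end{equation}
Subtract the equations for two positive solutions, multiply by $\chi_1^2-\chi_2^2$ and integrate. Both solutions are comparable to $1/r$, so the boundary terms vanish and
\[
\int(\chi_1^2+\chi_2^2)\,|\nabla\ln(\chi_1/\chi_2)|^2+\frac34\int|\nabla(\chi_1^2-\chi_2^2)|^2=0.
\]
Thus $\chi_1=\chi_2$. In particular, $\chi_*$ is even about the equator.

In the variable $\Psi$ the linearized operator is $\Box+\OO(r^{-6})$, which has index zero by Lemma~\ref{lem:fredholm}. An element of its kernel is $\OO(1/r)$, so we can write $\delta\chi=\chi_*f$ with $f$ bounded. Equation~\eqref{eq:divided} gives $\chi_*^{-2}\nabla\cdot(\chi_*^2\nabla f)+\frac32\Box(\chi_*^2f)=0$. Multiplying by $\chi_*^2f$ and integrating,
\[
\int\chi_*^2|\nabla f|^2+\frac32\int|\nabla(\chi_*^2f)|^2=0,
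\]
and so $f=0$.
\end{proof}

\subsection{The nonlinear problem}

\begin{proposition}\label{prop:family}
Fix $M$ and $J$, and consider either base point:
\begin{enumerate}
\item[(a)] $(u,v,w)=(0,0,1)$ and $\chi=\chi_*$, with $|\alpha|>|\alpha_c|$ held fixed;
\item[(b)] $(u,v,w)=(0,0,0)$, $\chi=\chi_0$ and $\alpha=\alpha_c$, with $\alpha$ treated as an unknown.
\end{enumerate}
For all nearby $(u,v,w)$, Eqs.~\eqref{eq:metric} and \eqref{eq:scalar} have an asymptotically flat black hole solution with mass $M$, angular momentum $J$ and a regular nondegenerate horizon. It has the form $\tilde g=g_K'+h$, where $g_K'$ is a Kerr metric and $h,\chi\in\XX$. The parameters of $g_K'$, the fields $h$ and $\chi$, the charge of $\chi$, and $\alpha$ are analytic in $(u,v,w)$. Whenever $u=0$, $\tilde g$ is exactly the Kerr metric with parameters $(M,J)$.
\end{proposition}

\begin{proof}
First treat the parameters $(\kappa,\Omega_H)$ of $g_K'$ as free, identifying the function spaces for nearby values through the coframes. Let $\zeta^\mu=\tilde g^{\rho\sigma}(\tilde\Gamma^\mu_{\rho\sigma}-\Gamma'^\mu_{\rho\sigma})$, and replace Eq.~\eqref{eq:metric} by
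\begin{equation}
\tilde R_{\mu\nu}-\tilde\nabla_{(\mu}\zeta_{\nu)}=u\left(T_{\mu\nu}-\tfrac12\tilde g_{\mu\nu}\tilde g^{\rho\sigma}T_{\rho\sigma}\right).
\label{eq:deturck}
\end{equation}
Equations~\eqref{eq:scalar} and \eqref{eq:deturck} are rational in $h$, $\chi$ and their first two derivatives. Their terms nonlinear in $(h,\chi)$ are $\OO(r^{-2-2\nu})$. They therefore define an analytic map $\XX\times\XX\to\YY\times\YY$ near the base point.

At $u=0$, Eq.~\eqref{eq:deturck} does not contain $\chi$, so the derivative of this map is block triangular. In case (a) its diagonal blocks are invertible by Lemmas~\ref{lem:L} and \ref{lem:scalar}. In case (b) we follow Ref.~\cite{CR} and add the normalization $\int V_c\chi_0(\chi-\chi_0)=0$. The scalar block is then
\[
(\delta\chi,\delta\alpha)\mapsto\Big((\Box+V_c)\delta\chi+\frac{\delta\alpha}{\alpha_c}V_c\chi_0,\ \int V_c\chi_0\,\delta\chi\Big),
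\]
which has index zero. On its kernel, pairing the first entry with $\chi_0$ gives $\delta\alpha=0$, since $\int V_c\chi_0^2=\int|\nabla\chi_0|^2>0$. Then $\delta\chi\propto\chi_0$, and the second entry gives $\delta\chi=0$. In both cases the analytic implicit function theorem yields a locally unique solution. At $u=0$ it has $h=0$, the only small solution of Eq.~\eqref{eq:deturck}.

Next we verify the gauge condition. The Bianchi identity and $\tilde\nabla^\mu T_{\mu\nu}=0$ imply $\tilde\Box\zeta_\mu+\tilde R_\mu{}^\nu\zeta_\nu=0$. On admissible vectors $\Box$ is an isomorphism, by Lemmas~\ref{lem:fredholm} and \ref{lem:gauge} with $k-1$ in place of $k$. The same is then true of this nearby operator. Hence $\zeta=0$, and Eq.~\eqref{eq:metric} holds.

At $y=0$ we have $g_K=\hat g$. Near $y=0$ the principal symbol of the gauge-fixed system is therefore a small perturbation of an invertible triangular one. The system is elliptic there, and its solution is analytic in the coordinates \cite{Morrey}. The metric functions are thus analytic in $y^2$ and extend through the horizon in Kruskal coordinates. The same holds for $g=\tilde g/F$, because $F$ is uniformly close to one.

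Finally, the mass and angular momentum are Komar integrals at infinity. Each equals a surface integral at finite radius plus a volume integral of $\tilde R_{\mu\nu}$ contracted with a Killing vector. In this contraction the kinetic term drops out and the Gauss-Bonnet term is $\OO(r^{-3-3\nu})$, so both charges are analytic in the parameters. They are the same for $g$ and $\tilde g$, since $F-1=\OO(r^{-3/2})$. Likewise $\Box\chi=\OO(r^{-7/2})$, so the charge of $\chi$ exists and is analytic. At $u=0$ the map $(\kappa,\Omega_H)\mapsto(M,J)$ is that of Kerr and is invertible. We can therefore choose $(\kappa,\Omega_H)$ analytically so that $M$ and $J$ take the prescribed values.
\end{proof}

\section{Results}

\subsection{Physical properties}

A superscript $K$ denotes the value for the Kerr black hole with the same $M$ and $J$. As in Ref.~\cite{FBES}, $\phi\sim Q_s/r$ defines the scalar charge, $\mathfrak R=\sqrt{g_{\varphi\varphi}}$ is the perimetral radius of an equatorial circular orbit, and $\omega$ is its angular frequency. The entropy is
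\begin{equation}
S=\frac14\oint\left[1-\frac\beta2\phi^2+\frac\alpha4\phi^2R_H\right]dA=\frac{\tilde A_H}{4}+\frac{u\alpha}{16}\oint\chi^2R_H\,dA,
\label{eq:entropy}
\end{equation}
where $R_H$ is the intrinsic scalar curvature of the horizon and $\tilde A_H$ is its Einstein-frame area. We use the first law in the following standard form \cite{IW,RS}. If the Lagrangian $\mathcal L/16\pi$ depends on a constant $c$, then along any family of stationary black holes
\begin{equation}
dM=T_H\,dS+\Omega_H\,dJ-\frac{dc}{16\pi}\int d^3x\sqrt{-g}\;\partial_c\mathcal L .
\label{eq:firstlaw}
\end{equation}

\begin{theorem}\label{thm:large}
Let $\alpha<0$ and $1/2<j<1$, or let $\alpha>0$ and $0\le j<1$. For every $|\alpha|>|\alpha_c|$ there is a $\beta_0(j,\alpha/M^2)$ such that, for all $\beta>\beta_0$, the theory \eqref{eq:action} has a scalarized black hole of mass $M$ and spin $j$. It is given by
\begin{equation}
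\phi=\frac\chi\beta,\qquad g=\left(1-\frac{\chi^2}{2\beta}\right)^{-1}(g_K'+h),\qquad\chi=\chi_*+\OO(\beta^{-1}),\qquad h=\OO(\beta^{-2}).
\label{eq:solution}
\end{equation}
The parameters of the Kerr metric $g_K'$ differ from $(M,J)$ by $\OO(\beta^{-2})$, and all these quantities have convergent expansions in $1/\beta$. Moreover,
\begin{align}
Q_s&=\frac{Q_*}{\beta}+\OO(\beta^{-2}),\label{eq:Q}\\
A_H-A_H^K&=\frac{1}{2\beta}\oint\chi_*^2\,dA+\OO(\beta^{-2}),\label{eq:A}\\
\frac{\mathfrak R_{LR}}{\mathfrak R_{LR}^K}-1&=\frac{\chi_*^2(r_{LR},\pi/2)}{4\beta}+\OO(\beta^{-2}),\label{eq:LR}\\
S-S^K&=\frac{3}{128\pi T_H^K\beta^2}\int|\nabla\chi_*^2|^2+\OO(\beta^{-3}),\label{eq:S}
\end{align}
and all four leading coefficients are strictly positive. The deviations of $T_H$, $\Omega_H$ and $\omega_{LR}$ are $\OO(\beta^{-2})$. The ISCO data shift at order $1/\beta$, as given by Eqs.~\eqref{eq:isco} and \eqref{eq:isco2} below.
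\end{theorem}

\begin{proof}
Set $(u,v,w)=(\beta^{-2},\beta^{-1},1)$ in Proposition~\ref{prop:family}(a). An analytic quantity that vanishes at $u=0$ is $\OO(u)$. This proves Eqs.~\eqref{eq:solution} and \eqref{eq:Q}, and the claims for $T_H$ and $\Omega_H$, which a regular conformal factor does not change. Equation~\eqref{eq:A} follows from $dA=d\tilde A/F$.

The equatorial light rings are the critical points of $\varpi\pm N/\sqrt X$, and $\omega_{LR}$ is the critical value. These functions are conformally invariant, and their critical points are nondegenerate in Kerr. The coordinate position and the frequency thus change by $\OO(u)$. The factor $F^{-1/2}$ in $\mathfrak R$ gives Eq.~\eqref{eq:LR}.

The last expression in Eq.~\eqref{eq:entropy} is analytic and equals $S^K$ at $u=0$. Hence $S-S^K=u\,\partial_uS|_{u=v=0}+\OO(\beta^{-3})$. Applying Eq.~\eqref{eq:firstlaw} to the action \eqref{eq:action2} at $v=0$, with $c=u$, gives $16\pi T_H^K\,\partial_uS=-\mathcal E[\chi_*]$ at the base point. By Eq.~\eqref{eq:virial}, $\mathcal E[\chi_*]=-\frac38\int|\nabla\chi_*^2|^2$. This proves Eq.~\eqref{eq:S}.

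A particle of unit mass obeys $\tilde g^{\mu\nu}p_\mu p_\nu=-1/F$. For energy $E$ and angular momentum $\ell$, its equatorial radial potential is therefore $U_0-P/\beta+\OO(\beta^{-2})$, where
\[
U_0=E^2-1+\frac{2M}{r}+\frac{a^2(E^2-1)-\ell^2}{r^2}+\frac{2M(\ell-aE)^2}{r^3},\qquad P=\frac{\Delta_r}{2r^2}\,\chi_*^2(r,\pi/2).
\]
The ISCO is a triple zero of this potential. Its first-order shift solves
\begin{equation}
\partial_r^n\partial_EU_0\,\delta E+\partial_r^n\partial_\ell U_0\,\delta\ell+\partial_r^{n+1}U_0\,\delta r=\beta^{-1}\partial_r^nP,\qquad n=0,1,2,
\label{eq:isco}
\end{equation}
with coefficients evaluated at the Kerr ISCO. The frequency then follows from $\omega=-\partial_\ell U_0/\partial_EU_0$, and the perimetral radius from Eq.~\eqref{eq:solution}.

Along the Kerr circular orbits, $dE/dr=d\ell/dr=0$ at the ISCO \cite{BPT}. The determinant of the system \eqref{eq:isco} is thus $-(\partial_EU_0)^2\,\partial_r^3U_0\;d\omega/dr$. It is nonzero because $\partial_EU_0=2\Delta_rp^t/r^2>0$, $U_0$ is a nonzero cubic in $1/r$, and the Kerr orbital frequency has nonzero derivative. Hence the ISCO persists. The $n=0$ equation reads
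\begin{equation}
\delta E-\omega\,\delta\ell=\frac{\chi_*^2(r_{ISCO},\pi/2)}{4\beta\,p^t}>0,
\label{eq:isco2}
\end{equation}
so the first-order shift of $(E,\ell)$ cannot vanish.
\end{proof}

Equation~\eqref{eq:S} shows that these black holes are entropically preferred over Kerr, however far beyond the threshold $\alpha$ lies. Equation~\eqref{eq:A} confirms, at large $\beta$, the conjecture of Ref.~\cite{FBES} about the area: its increase cancels the Ricci term in Eq.~\eqref{eq:entropy} exactly at order $1/\beta$. The bound \eqref{eq:bound} limits the leading terms of Eqs.~\eqref{eq:A} and \eqref{eq:LR} without solving any equation. For example, the latter is at most $2|\alpha|M^2B_4(r_{LR})/\beta$.

We now turn to arbitrary Ricci couplings, including $\beta=0$. Define
\begin{equation}
q=\frac{Q_s}{M},\qquad\epsilon=q^2(1+\beta^2),\qquad I_2=\int|\nabla\chi_0|^2,\qquad I_4=\int\chi_0^2|\nabla\chi_0|^2 .
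\end{equation}

\begin{theorem}\label{thm:near}
For each spin and sign of $\alpha$ in Theorem~\ref{thm:large} there are constants $\epsilon_0>0$ and $b$, independent of $\beta$, with the following property. For every $\beta\ge0$ and $q>0$ with $\epsilon<\epsilon_0$, there is a scalarized black hole of mass $M$, spin $j$ and charge $qM$, for which
\begin{align}
\frac{\alpha}{\alpha_c}-1&=\frac{I_4}{I_2}\,(b+\beta+3\beta^2)\,q^2+\OO(\epsilon^2),\label{eq:branch}\\
S-S^K&=\frac{I_4}{32\pi T_H^K}\,(b+\beta+3\beta^2)\,q^4+\OO(q^2\epsilon^2),\label{eq:Snear}\\
A_H-A_H^K&=\frac{q^2}{4}\oint(2\beta-\alpha_cR_H)\,\chi_0^2\,dA+\OO(\epsilon^2).\label{eq:Anear}
\end{align}
The error terms are uniform in $\beta$.
\end{theorem}

\begin{proof}
Use Proposition~\ref{prop:family}(b) with the values \eqref{eq:uvw}. All three parameters are at most $s^2(1+\beta^2)$, and $q=s[1+\OO(s^2(1+\beta^2))]$. We may therefore label solutions by $q$, and each of $u,v,w$ is $\OO(\epsilon)$.

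The derivatives of $\alpha$ with respect to $v$ and $w$ can be computed at $u=0$, where $\tilde g=g_K$. Since Kerr is Ricci flat, Eq.~\eqref{eq:conformal} gives $\GB/F^2=\GB_K+\OO(v^2)$. The last term in Eq.~\eqref{eq:scalar} is also $\OO(v^2)$. To first order in $v$ and $w$, that equation is
\[
(\Box+V)\chi+\tfrac12(v+3w)\left(\chi^2\Box\chi+\chi|\nabla\chi|^2\right)=0 .
\]
Pairing with $\chi_0$ gives $(\alpha/\alpha_c-1)I_2=(v+3w)I_4$ at this order. Defining $b$ by $\partial_u\alpha=b\,\alpha_cI_4/I_2$ at the base point yields Eq.~\eqref{eq:branch}.

Along the branch at fixed $M$, $J$ and $\beta$, Eq.~\eqref{eq:firstlaw} with $c=\alpha$ gives
\[
16\pi T_H^K\,dS=s^2I_2\,[1+\OO(\epsilon)]\,d\alpha/\alpha_c .
\]
Integrating from $s=0$ proves Eq.~\eqref{eq:Snear}. In particular $S-S^K=\OO(\epsilon^2)$. Solving Eq.~\eqref{eq:entropy} for $\tilde A_H$ and using $dA=d\tilde A/F$ gives Eq.~\eqref{eq:Anear}.
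\end{proof}

For $j=0$, the quadratic dependence on $\beta$ in Eq.~\eqref{eq:branch} is due to Parida \cite{Parida}, who also records the combination $\beta(1+3\beta)$ in the Einstein-frame kinetic term. Theorem~\ref{thm:near} extends it to rotating and spin-induced solutions, proves that they exist, and controls the error uniformly in $\beta$. As a check, inserting $\chi_*\simeq\beta q\chi_0$ in Eq.~\eqref{eq:S} reproduces the $\beta^2$ term of Eq.~\eqref{eq:Snear}.

We have not computed $b$. By Eq.~\eqref{eq:Snear}, the entropy excess found numerically for spin-induced solutions at $\beta=0$ \cite{Berti,FBES} suggests $b>0$. Whenever $b>0$, solutions with the same $j$ and $\alpha/M^2$ satisfy
\begin{equation}
\frac{Q_s^2(\beta)}{Q_s^2(0)}=\frac{b}{b+\beta+3\beta^2}\left[1+\OO\!\left(\frac{\alpha}{\alpha_c}-1\right)\right]
\label{eq:ratio}
\end{equation}
for all $\beta\ge0$. The leading area excess is instead proportional to $(\beta+b_H)/(b+\beta+3\beta^2)$, where $b_H=-\alpha_c\oint R_H\chi_0^2\,dA\big/\big(2\oint\chi_0^2\,dA\big)$. If $b_H<b$, this function first rises and then decays as $1/\beta$, which is the pattern reported in Ref.~\cite{FBES}.

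\subsection{Shadows}

Following Ref.~\cite{FBES}, we place a static observer on the equatorial plane at a fixed, large coordinate radius $r_o$.\footnote{Fixing the observer's perimetral radius in the metric $g$ instead would rescale the screen by a relative amount of order $\beta Q_s^2/r_o^2$, which disappears for distant observers.} Let $\mathcal R$ be the areal radius of the shadow and $\Delta=\mathcal R/\mathcal R^K-1$.

We need two published results. First, the trapped null geodesics of subextremal Kerr form a normally hyperbolic invariant manifold, of every order, which is compact modulo time translations and rescalings of the momentum. For Kerr and its small stationary perturbations, the rays trapped towards the past form its unstable manifold $\Gamma$, of codimension one \cite{Dyatlov}. Second, in a sufficiently smooth family of flows such unstable manifolds depend on the parameters in a $C^2$ way on compact sets \cite{HPS}.

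\begin{theorem}\label{thm:shadow}
For the black holes of Theorem~\ref{thm:large}, the whole shadow boundary lies within $\OO(\beta^{-2})$ of the Kerr boundary, and
\begin{equation}
\Delta=\frac{d_*}{\beta^2}+\OO(\beta^{-3}).
\label{eq:shadow1}
\end{equation}
For those of Theorem~\ref{thm:near}, uniformly in $\beta\ge0$,
\begin{equation}
\Delta=\left[d_0+\OO(\epsilon)\right]\frac{Q_s^2}{M^2}.
\label{eq:shadow2}
\end{equation}
The coefficients $d_*$ and $d_0$ are independent of $\beta$. Expansions of the same form hold for the deviations of $\omega_{LR}$, $T_H$ and $\Omega_H$.
\end{theorem}

\begin{proof}
Unparametrized null geodesics and angles on the observer's sky are conformally invariant, so we may compute the shadow with $\tilde g$. Its boundary is the intersection of the sky with $\Gamma$.

In Kerr this intersection is transverse. For rays of unit energy, $(\ell,p_\theta)$ are coordinates on the relevant hemisphere of the sky. The manifold $\Gamma$ is defined by the vanishing of the local minimum in $r$ of
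\[
(r^2+a^2-a\ell)^2-\Delta_r\left[p_\theta^2+(\ell-a)^2\right].
\]
The derivative of this minimum with respect to $p_\theta$ is $-2\Delta_rp_\theta$. When $p_\theta=0$, its derivative with respect to $\ell$ is $-2\Delta_rr^2p^\varphi$ evaluated on an equatorial light ring, which is nonzero.

The shadow boundary, and with it $\Delta$, is therefore a $C^2$ function of $(u,v,w)$. By Proposition~\ref{prop:family} it takes its Kerr value whenever $u=0$, for all nearby $v$ and $w$. Thus $\Delta=u\,[\partial_uΔ_0+\OO(\varrho)]$, where $\partial_u\Delta_0$ is the derivative at the base point and $\varrho$ is the distance from that point. In case (a), $u=\beta^{-2}$ and $\varrho=\OO(\beta^{-1})$. In case (b), $u=q^2[1+\OO(\epsilon)]$ and $\varrho=\OO(\epsilon)$. The same argument applies to $\omega_{LR}$, $T_H$ and $\Omega_H$, which also depend only on $\tilde g$.
\end{proof}

At large $\beta$ the light ring thus moves outwards in perimetral radius at order $1/\beta$, while the shadow is unchanged at that order. Near the threshold, Eq.~\eqref{eq:shadow2} says that the Ricci coupling affects the shadow only through the charge. Curves of $\Delta$ against $Q_s^2/M^2$ at fixed spin have the same initial slope for every $\beta$. This prediction and Eq.~\eqref{eq:ratio} can be tested against numerical sequences such as those of Ref.~\cite{FBES}.

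\section{Conclusions}

We have proved the existence of rotating scalarized black holes, both spin-induced and curvature-induced, at every subextremal spin for which scalarization has a finite threshold. The construction covers a neighbourhood of the threshold for all $\beta\ge0$, and any Gauss-Bonnet coupling beyond the threshold for sufficiently large $\beta$. In the latter regime the suppression observed in Ref.~\cite{FBES} has two rates. The charge, area, light-ring radius and ISCO deviate at order $1/\beta$, with coefficients fixed by the single equation \eqref{eq:limit}. The shadow, light-ring frequency and temperature deviate at most at order $1/\beta^2$.

An order-of-magnitude estimate, which is not part of the theorems, shows what this means for supermassive black holes. Scalarizing them requires $|\alpha|\gtrsim M^2$. For the Ricci term to compete with the Gauss-Bonnet term inside a neutron star of curvature radius $r_\star\sim10\,$km, one then needs $\beta\gtrsim(M/r_\star)^2$. For Sgr~A$^*$ this exceeds $10^{11}$, and the factor $\beta^{-2}$ in Eq.~\eqref{eq:shadow1} is below $10^{-22}$.

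Our results have several limits. The constants $\beta_0$ and $\epsilon_0$ are not explicit, so we do not claim that the particular couplings of Ref.~\cite{FBES} lie within the range of convergence. The estimates are not uniform as $j\to1$ or $|\alpha|/M^2\to\infty$, and they do not cover overspinning solutions. We have not shown that $d_*$ and $d_0$ are nonzero, so for the shadow the rate is an upper bound. Finally, entropic preference does not imply dynamical stability. Static solutions of this theory can have angular instabilities \cite{Kleihaus,hierarchy}, and it would be interesting to examine the rotating ones with the expansion developed here.

\end{document}
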